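\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\COL}[1]{\##1\mbox{-}\mathsf{Col}}
\newcommand{\FixCOL}[1]{\#\mathsf{Fixed}#1\mbox{-}\mathsf{Col}}
\newcommand{\BIS}{\#\mathrm{BIS}}
\newcommand{\AP}{\leq_{\mathsf{AP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Zeff}{Z_{\mathrm{eff}}}
\newcommand{\rk}{\operatorname{rk}}

\title{Approximately Counting $H$-Colourings:\\ A Dichotomy for Every $H$, with Bounded-Degree Hardness}
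\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximation of the number of homomorphisms from an input graph to a fixed graph~$H$. Galanis, Goldberg and Jerrum proved that this problem is $\BIS$-hard when $H$ has no trivial components. Their reduction uses vertices of unbounded degree, and their theorem says nothing about the remaining targets. We remove both limitations. For every $H$ we show that the problem either has an FPRAS or is $\BIS$-hard on graphs of bounded degree. An explicit condition on the degrees in the components of $H$ decides which alternative holds. When $H$ has no trivial components, hardness holds for bipartite inputs whose maximum degree is polynomial in $|V(H)|$. The main new tool is a hardness reduction that works uniformly for all ferromagnetic spin systems in which two vertices can be held at distinct spins.
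\end{abstract}

\section{Introduction}

Many models of statistical physics, among them the hard-core model, the Widom--Rowlinson model and proper colourings, are defined by saying which pairs of states may occur at neighbouring sites. Graph homomorphisms describe all such models. In the physical setting each site has a bounded number of neighbours, so one would like to know whether the associated counting problems are already hard under a degree bound.

We start with the definitions. Let $H$ be a fixed non-empty graph, with loops allowed but no parallel edges. The degree of a vertex is its number of neighbours, so a loop counts once. An \emph{$H$-colouring} of a simple graph $G$ is a map $V(G)\to V(H)$ that sends edges to edges. We write $\COL{H}(G)$ for the number of these maps, $\COL{H}$ for the problem of computing this number, and $\COL{H}_\Delta$ for the restriction of the problem to inputs of maximum degree at most~$\Delta$. An FPRAS is a randomised algorithm that, with probability at least $3/4$, finds the answer within a factor $e^{\pm\eps}$ in time polynomial in $|V(G)|$ and $1/\eps$. We write $\AP$ for approximation-preserving reducibility~\cite{DGGJ}. The problem $\BIS$ asks for the number of independent sets of a bipartite graph. It is complete for a natural class of approximation problems~\cite{DGGJ}, and whether it has an FPRAS remains open; see~\cite{LY} for a recent subexponential algorithm.

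A connected graph is \emph{trivial} if it is a clique with all loops present or a loopless complete bipartite graph (we include the single loopless vertex). Dyer and Greenhill~\cite{DG} showed that exact counting is in polynomial time when all components of $H$ are trivial. For every other $H$ they showed that it is $\#\mathsf P$-complete, even under a degree bound. For graphs $H$ \emph{without trivial components}, Goldberg, Kelk and Paterson~\cite{GKP} proved that approximate sampling is $\BIS$-hard, and Galanis, Goldberg and Jerrum~\cite{GGJ} proved that $\BIS\AP\COL{H}$. As far as we know, the latter has remained the strongest hardness theorem for general targets. Compared with the exact dichotomy, it leaves two questions.
\begin{itemize}
\item Does the hardness survive a bound on the degree of the input?
\item What is the complexity when $H$ has both trivial and non-trivial components?
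\end{itemize}
The first question has been answered for particular models, such as independent sets in bipartite graphs~\cite{Cai} and proper colourings of bipartite graphs~\cite{GSVY}. It has also been answered for list $H$-colourings~\cite{GGJlist}, where the input may restrict the colours of each vertex. The second question is a real one because a trivial component can hide a hard one. An example for sampling appears in \cite[Section~7]{GKP}, and disconnected targets are also discussed in Kelk's thesis~\cite{Kelk}.

We answer both questions for every $H$. Let $C$ be a connected graph with at least one edge. If $C$ is bipartite, let $\Delta_1(C)\geq\Delta_2(C)$ be the maximum degrees on its two sides. Otherwise let both numbers be the maximum degree of~$C$. Put
\[ g_C(s)=\Delta_1(C)^s\,\Delta_2(C)^{1-s}\qquad(1/2\leq s\leq 1). \]

\begin{definition}\label{def:masked}
A non-trivial component $C$ of $H$ is \emph{masked} if one of the following holds.
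\begin{enumerate}
\item[(a)] $C$ is not bipartite, and some component of $H$ is a looped clique on at least $\Delta_1(C)$ vertices.
\item[(b)] $C$ is bipartite, and for each $s\in[1/2,1]$ some trivial component $C'$ of $H$ with at least one edge satisfies $g_{C'}(s)\geq g_C(s)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $H$ be a graph, possibly with loops.
\begin{enumerate}
\item[(i)] If every non-trivial component of $H$ is masked, then $\COL{H}$ has an FPRAS.
\item[(ii)] Otherwise, there is a constant $\Delta$ such that $\BIS\AP\COL{H}_\Delta$.
\item[(iii)] If $H$ has no trivial components, then (ii) holds with $\Delta=O(|V(H)|^{23})$, where the implied constant is absolute, and with the inputs restricted to be bipartite.
\end{enumerate}
\end{theorem}

Part (iii) alone strengthens the theorem of~\cite{GGJ}, and our proof does not use that theorem. We have not optimised the exponent. Some polynomial dependence is necessary unless $\BIS$ has an FPRAS, because proper $q$-colourings can be approximately counted when $q>2\Delta$~\cite{Jerrum}. The algorithm in part (i) is elementary, and its interest is that it covers every case that is not $\BIS$-hard. The theorem does not say which of the hard cases are $\BIS$-equivalent.

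Several trivial components may be needed to mask one component. For example, let $C$ be the star $K_{1,4}$ with every edge subdivided, so that $g_C(s)=2^{1+s}$. A looped triangle satisfies the inequality in (b) for $s\leq\log_2 3-1\approx0.585$. The star $K_{1,7}$ satisfies it for $s\geq\log_{3.5}2\approx0.553$, and $K_{1,6}$ for $s\geq\log_3 2\approx0.631$. So the disjoint union of $C$, a looped triangle and $K_{1,7}$ has an FPRAS. The problem becomes $\BIS$-hard if either trivial component is deleted, or if $K_{1,7}$ is replaced by $K_{1,6}$.

\section{Reductions with and without a degree bound}\label{sec:ideas}

The reductions in \cite{GKP,GGJ} are built from large complete bipartite graphs. A typical colouring of such a gadget uses exactly the colours of a maximal biclique of the target, which is called the \emph{phase} of the gadget. A vertex joined to one whole side of the gadget is confined to a subset of the colours, and this allows an induction on the size of the target.

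A natural bounded-degree substitute is a bipartite expander. Its colourings also cluster around maximal bicliques, and the clusters can be analysed with polymer models. This was shown by Jenssen, Keevash and Perkins~\cite{JKP} for specific models and by Galanis, Goldberg and Stewart~\cite{GGS} in general. Two things are lost in the substitution. First, a vertex of bounded degree leaves the intended set of colours with constant probability, so the induction on subgraphs breaks down. Second, these deviations change the weight of each phase by an exponential factor, so the exact ties between phases that are analysed in~\cite{GGJ} are no longer under control.

We therefore make no attempt to determine which phases coexist. As in Sly's reduction~\cite{Sly} and its $\BIS$ versions~\cite{Cai,GSVY}, we connect gadgets through nearly independent terminals. The result is a spin system whose spins are the phases and whose underlying graph may have large degrees. We arrange for this system to be ferromagnetic, and for two \emph{anchor} vertices to take distinct spins $a$ and~$b$. We then show that these two properties imply hardness, whatever the number of spins and their weights.

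With only two spins, this is essentially the hardness of the ferromagnetic Ising model with local fields, due to Goldberg and Jerrum~\cite{GJ}. With more spins, we force every vertex to take either $b$ or a spin that is closer to $a$ than $b$ is. If only $a$ and $b$ occur, the two-spin reduction works. If a vertex takes a third spin, it can serve as an anchor for a second copy of the reduction, now with a closer pair of anchors.

Running all of these alternatives in one instance is the idea of the sampling reduction of~\cite{GKP}. The obstacle for counting, as explained in~\cite{GGJ}, is that a count does not reveal which alternative occurred. We get around this by expressing the answer through events that involve a bounded number of gadgets. A counting oracle does estimate the probabilities of such events.

\section{Proof outline}

A \emph{2-coloured graph} is a bipartite graph $G$ with a specified left side $L(G)$ and right side $R(G)$. For 2-coloured graphs $G$ and $B$, let $Z_B(G)$ count the homomorphisms from $G$ to $B$ that preserve the sides. Following~\cite{GGJ}, we call the problem of computing this number $\FixCOL{B}$, and a subscript again denotes a degree bound. Theorem~\ref{thm:main} rests on three lemmas. The first two, proved in Section~\ref{sec:components}, deal with the components of~$H$.

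\begin{lemma}\label{lem:fpras}
If every non-trivial component of $H$ is masked, then $\COL{H}$ has an FPRAS.
\end{lemma}

\begin{lemma}\label{lem:isolate}
Suppose that some non-trivial component of $H$ is not masked. For every $\Delta\geq1$ there are an integer $\Delta'$ and a connected non-trivial 2-coloured graph $B$ with $|V(B)|\leq2|V(H)|$ such that $\FixCOL{B}_\Delta\AP\COL{H}_{\Delta'}$. If $H$ has no trivial components, then we may take $\Delta'=\Delta+|V(H)|+2$, and the reduction queries only bipartite graphs.
\end{lemma}

The third lemma is the main one. It is proved in Section~\ref{sec:main}, using Sections~\ref{sec:ferro} and~\ref{sec:gadget}.

\begin{lemma}\label{lem:main}
There is an absolute constant $q_0$ such that, for every $q\geq q_0$ and every connected non-trivial 2-coloured graph $B$ with at most $q$ vertices, $\BIS\AP\FixCOL{B}_{3q^{23}}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
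Part (i) is Lemma~\ref{lem:fpras}. For (ii) and (iii), put $q=\max\{q_0,2|V(H)|\}$. Apply Lemma~\ref{lem:isolate} with $\Delta=3q^{23}$, and apply Lemma~\ref{lem:main} to the resulting graph~$B$.
\end{proof}

\section{Tools}\label{sec:tools}

Logarithms are natural, and $x=e^{\pm\eta}y$ means $e^{-\eta}y\leq x\leq e^{\eta}y$. Our reductions make polynomially many oracle calls. After the usual amplification by medians, we may assume that all of them succeed.

We use Dirichlet's theorem in the following form: for real $\theta$ and an integer $Q\geq1$, there are integers $1\leq i\leq Q$ and $j$ with $|i\theta+j|\leq1/Q$. We also need two published results.

\begin{proposition}[Lubotzky, Phillips and Sarnak \cite{LPS}]\label{prop:lps}
Let $d-1$ be a prime congruent to $1$ modulo~$4$. For each sufficiently large prime $r\equiv1\pmod4$ modulo which $d-1$ is a quadratic non-residue, there is a connected bipartite $d$-regular Cayley graph on $r(r^2-1)$ vertices whose eigenvalues other than $\pm d$ have absolute value at most $2\sqrt{d-1}$. It can be constructed in time polynomial in~$r$.
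\end{proposition}

By quadratic reciprocity and the prime number theorem for progressions, for fixed $d$ there is such a graph within a constant factor of any desired size. Let $X$ be one of these graphs, with $N$ vertices on each side; note that $N$ is even. We record two standard consequences of the eigenvalue bound. If $U$ and $U'$ lie on opposite sides, the number of edges between them is at least $d|U||U'|/N-2\sqrt{d|U||U'|}$. Hence
\begin{equation}\label{eq:mixing}
|U|,|U'|>2N/\sqrt d\quad\Longrightarrow\quad\text{some edge joins $U$ to $U'$.}
\end{equation}
If $U$ lies on one side and has neighbourhood $\partial U$, then $\sum_y|\partial\{y\}\cap U|^2\leq d^2|U|^2/N+4d|U|$. By Cauchy--Schwarz we obtain Tanner's bound
\begin{equation}\label{eq:tanner}
|\partial U|\geq\frac{|U|}{|U|/N+4/d}.
\end{equation}

A \emph{polymer model} is a finite set of polymers $\gamma$ with sizes $|\gamma|\geq1$, weights $w(\gamma)\geq0$ and a reflexive symmetric incompatibility relation~$\nsim$. For a set $\mathcal C$ of polymers, $\Xi(\mathcal C)$ is the sum of $\prod_{\gamma\in\mathcal S}w(\gamma)$ over the pairwise compatible subsets $\mathcal S\subseteq\mathcal C$. We write $\Xi$ when $\mathcal C$ contains all polymers. A \emph{cluster} is a non-empty set $\mathcal C$ that is connected under~$\nsim$. Put
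\[ \|\mathcal C\|=\sum_{\gamma\in\mathcal C}|\gamma|,\qquad \Phi(\mathcal C)=\sum_{\mathcal C'\subseteq\mathcal C}(-1)^{|\mathcal C\setminus\mathcal C'|}\log\Xi(\mathcal C'). \]
We write $\mathcal C\nsim\gamma$ if some member of $\mathcal C$ is incompatible with~$\gamma$.

\begin{proposition}[Koteck\'y and Preiss \cite{KP}]\label{prop:kp}
Let $\tau>0$. Suppose that $\sum_{\gamma'\nsim\gamma}w(\gamma')e^{(1+\tau)|\gamma'|}\leq\tau|\gamma|$ for every polymer~$\gamma$. Then $\log\Xi=\sum_{\mathcal C}\Phi(\mathcal C)$, and $\sum_{\mathcal C\nsim\gamma}|\Phi(\mathcal C)|e^{\|\mathcal C\|}\leq\tau|\gamma|$ for every~$\gamma$. Both sums are over clusters.
\end{proposition}

\section{Ferromagnets with two anchors}\label{sec:ferro}

Fix a rational $\kappa\in(0,1/2)$ and an integer $k_0\geq2$. Constants and polynomials in this section may depend on both.

For an integer $m\geq1$, an \emph{$m$-ferromagnet} is a triple $(A,K,\mu)$ with the following properties. The set $A$ of spins has at most $k_0$ elements. The matrix $K$ is symmetric, with $K(a,a)=1$ and $\kappa\leq K(a,b)\leq1-\kappa$ for $a\neq b$. The function $\mu$ maps $A$ to $[e^{-m},1]$.

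A \emph{network} is a loopless multigraph $\Gamma$ with two distinguished vertices $u$ and $w$, its \emph{anchors}. The other vertices are \emph{free}. Given $a,b\in A$, we give each $\sigma\colon V(\Gamma)\to A$ with $\sigma(u)=a$ and $\sigma(w)=b$ the weight
\[ \prod_{x\text{ free}}\mu(\sigma(x))\prod_{xy\in E(\Gamma)}K(\sigma(x),\sigma(y)). \]
Let $Z_{a,b}(\Gamma)$ be the total weight, and let $\Pr_{a,b}$ and $\E_{a,b}$ refer to the normalised distribution.

A \emph{test} of width $\omega$ is a conjunction of at most $\omega$ conditions of the form $\sigma(x)=\sigma(y)$ or $\sigma(x)\neq\sigma(y)$, with $x\neq y$. A \emph{statistic} $D$ is a formal sum of indicators of tests, with repetitions allowed, and $\|D\|$ is the number of terms. A \emph{probe} is a triple $(\Gamma,D,Y)$ of a network and two statistics such that $\|Y\|\leq\|D\|$ and $Y\leq D$ pointwise. Its width is the largest width of its tests.

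Throughout this section, $F$ is a bipartite graph on $n$ vertices, $v$ is a vertex of $F$, and $\pi$ is the fraction of the independent sets of $F$ that avoid~$v$. Also $\eps\in(0,1)$.

\begin{definition}
A probe is \emph{$\eps$-accurate} for a ferromagnet and a pair of spins $(a,b)$ if
\[ \E_{a,b}[D]\geq1\qquad\text{and}\qquad\big|\E_{a,b}[Y-\pi D]\big|\leq\eps\,\E_{a,b}[D]. \]
\end{definition}

Both conditions are preserved under mixtures of distributions. For this reason we will never have to find out which spins the anchors have taken. We also note the pointwise bound $|Y-\pi D|\leq\|D\|$.

\subsection{Two spins}

\begin{lemma}\label{lem:two}
Given $F,v,m,\eps$, one can construct in time polynomial in $n$, $m$ and $1/\eps$ a probe of width~$3$ that is $\eps$-accurate for $(a,b)$ in every $m$-ferromagnet with exactly two spins $a\neq b$.
\end{lemma}

\begin{proof}
Write $\lambda=K(a,b)$ and $\rho=\mu(b)/\mu(a)$. The construction does not know these numbers, only that $\kappa\leq|\log\lambda|\leq1/\kappa$ and $|\log\rho|\leq m$. For a large constant $C$, put
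\[ L=C\lceil nm/\eps\rceil^2,\qquad Q=\lceil L/\kappa\rceil,\qquad \Ic=\{(i,j)\in\mathbb Z^2: 1\leq i\leq Q,\ |j|\leq Qm/\kappa+1\}. \]
Since $|\Ic|=O(L^3)$ and $L\eps/n\geq\sqrt L$, we may choose $C$ so that
\begin{equation}\label{eq:L}
12|\Ic|\,e^{1-L\eps/(20n)}\leq\eps.
\end{equation}
Choose a polynomially bounded integer $z$ with $(2^n+nLQe^m)(1-\kappa)^z\leq\eps/100$. Let $\theta_{ij}=i\log\rho+j\log\lambda$. By Dirichlet's theorem, some $(i,j)\in\Ic$ has $|\theta_{ij}|\leq1/L$.

An \emph{$(i,j)$-cell} consists of a free vertex, its centre, and $i-1$ further free vertices, each joined to the centre by $z$ parallel edges. The centre also has $j$ edges to $u$ if $j\geq0$, and $-j$ edges to $w$ if $j<0$. After summing over the other vertices of the cell, the weight of $b$ relative to $a$ at the centre is
\begin{equation}\label{eq:cell}
\rho\lambda^j\Big(\frac{\rho+\lambda^z}{1+\rho\lambda^z}\Big)^{i-1}=e^{\theta_{ij}}e^{\pm ie^m\lambda^z}=e^{\theta_{ij}}e^{\pm\eps/(100n)}\qquad(i\leq LQ).
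\end{equation}

Name the sides of $F$ so that $v$ is on the left. For each $(i,j)\in\Ic$ we put the following into the network.
\begin{itemize}
\item Two $(Li,Lj)$-cells. Let $T_{ij}$ be the event that the first centre agrees with $u$ and the second agrees with~$w$.
\item One $(i,j)$-cell for each vertex of $F$, with the centre named after that vertex. For every edge $xy$ of $F$ with $x$ on the left, we add $z$ parallel edges on each of the pairs $ux$, $xy$ and $yw$. Let $U_{ij}$ be the event that the centre $v$ agrees with~$u$.
\end{itemize}
These parts share only the anchors, so $T_{ij}$ and $U_{ij}$ are independent. Define
\[ D=6\sum_{(i,j)\in\Ic}\one[T_{ij}],\qquad Y=6\sum_{(i,j)\in\Ic}\one[T_{ij}\cap U_{ij}]. \]

By \eqref{eq:cell}, $\Pr[T_{ij}]=1/(2+\vartheta+1/\vartheta)$ for some $\vartheta=e^{L\theta_{ij}}e^{\pm1/100}$. This is at least $1/6$ when $|\theta_{ij}|\leq1/L$, so $\E[D]\geq1$. It is also at most $e^{1-L|\theta_{ij}|}$.

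Suppose that $|\theta_{ij}|\leq\eps/(20n)$. Call a left centre occupied if it has spin $b$, and a right centre occupied if it has spin~$a$. The $3z$ edges added for $xy$ contribute $\lambda^{3z}$ if both $x$ and $y$ are occupied, and $\lambda^z$ otherwise. By \eqref{eq:cell}, after a common normalisation, every independent set of occupied centres has weight $e^{\pm\eps/10}$. All other sets together have weight at most $2^n\lambda^{2z}e^{\eps/10}\leq\eps/50$. Hence $|\Pr[U_{ij}]-\pi|\leq\eps/2$.

The pairs $(i,j)$ just considered contribute at most $(\eps/2)\E[D]$ to $|\E[Y-\pi D]|$. By \eqref{eq:L}, the other pairs contribute at most $\eps/2\leq(\eps/2)\E[D]$.
\end{proof}

\subsection{Any number of spins}

\begin{lemma}\label{lem:probe}
Given $F,v,m,\eps$, one can construct in time polynomial in $n$, $m$ and $1/\eps$ a probe of width $2k_0+3$ that is $\eps$-accurate for every $m$-ferromagnet and every pair of distinct spins.
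\end{lemma}

\begin{proof}
For $a\neq b$, let $\rk(a,b)$ be the number of spins $c$ with $K(a,c)>K(a,b)$. This lies between $1$ and $k_0$, since $c=a$ is counted. By induction on $k$, we construct a probe of width $2k+3$ that is $\eps$-accurate for all $m$-ferromagnets and all pairs of rank at most~$k$. For $k=0$ there is nothing to prove, and we take two isolated anchors with $D=Y=0$.

Let $k\geq1$ and $\delta=\eps/4$. Let $(\Gamma',D',Y')$ be the $\delta$-accurate probe for rank $k-1$. For spins $a$ and $c$, put $g_a(c)=\mu(c)Z_{a,c}(\Gamma')$. Then
\[ e^{-m|V(\Gamma')|}\kappa^{|E(\Gamma')|}\leq g_a(c)\leq k_0^{|V(\Gamma')|}. \]
So we can compute a polynomially bounded integer $m'$ such that any two of these numbers have ratio at most~$e^{m'}$. Let $(\Gamma_0,D_0,Y_0)$ be the probe of Lemma~\ref{lem:two} for $m'$ and $\delta$, and let $V_0$ be its set of free vertices. Put
\[ W=\lceil\|D_0\|/\delta\rceil,\qquad \xi=\frac{\delta}{\|D_0\|+W\|D'\|}\leq\frac14. \]
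Choose a polynomially bounded integer $z$ with
\begin{equation}\label{eq:far}
|V_0|\,k_0\,e^{m'}\kappa^{-|E(\Gamma_0)|}(1-\kappa)^z\leq\xi.
\end{equation}

We obtain $\Gamma$ from $\Gamma_0$ as follows. For each $x\in V_0$, add $z$ edges from $x$ to $u$ and $z$ edges from $x$ to~$w$. Also add a fresh copy of $\Gamma'$ whose first anchor is identified with $u$ and whose second anchor is identified with~$x$. Let $D'_x$ and $Y'_x$ be the statistics of that copy. Let $N_x$ be the event that $\sigma(x)\neq\sigma(u)$ and $\sigma(x)\neq\sigma(w)$. Define
\[ \widetilde D=D_0+W\sum_{x\in V_0}\one[N_x]D'_x,\qquad \widetilde Y=Y_0+W\sum_{x\in V_0}\one[N_x]Y'_x. \]
The new probe is $(\Gamma,2\widetilde D,2\widetilde Y)$. It has width at most $2k+3$. Its size is polynomial, because the number of induction steps is constant.

Fix a ferromagnet and a pair with $\rk(a,b)\leq k$, and work under $\Pr_{a,b}$. Summing over the copies of $\Gamma'$ leaves the network $\Gamma_0$, with weight $g_a(c)K(a,c)^zK(b,c)^z$ for spin $c$ at each free vertex. Given the spins on $V_0$, the copy attached to $x$ has distribution $\Pr_{a,\sigma(x)}$.

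Call a spin $c\notin\{a,b\}$ \emph{near} if $K(a,c)>K(a,b)$, and \emph{far} otherwise. We make three observations.
\begin{enumerate}
\item If $c$ is far, then $K(a,c)^zK(b,c)^z\leq(1-\kappa)^zK(a,b)^zK(b,b)^z$. Compare spin $c$ with spin $b$ at $x$, keeping the other spins on $V_0$ fixed. By \eqref{eq:far} we get $\sum_{x\in V_0}\Pr[\sigma(x)\text{ is far}]\leq\xi$.
\item If $c$ is near, then $\rk(a,c)<\rk(a,b)$. So, conditioned on $\sigma(x)=c$, the statistics $D'_x$ and $Y'_x$ are $\delta$-accurate.
\item Let $\Gc$ be the event that all spins on $V_0$ lie in $\{a,b\}$. The $2z$ new edges at $x$ contribute $K(a,b)^z$ for either spin. So, conditioned on $\Gc$, the spins on $V_0$ are those of a two-spin $m'$-ferromagnet, and $D_0$ and $Y_0$ are $\delta$-accurate.
\end{enumerate}
Let $\beta=\sum_{x\in V_0}\Pr[\sigma(x)\text{ is near}]$, so that $\Pr[\Gc]\geq1-\beta-\xi$. The observations give $\E[\widetilde D]\geq\Pr[\Gc]+W\beta$. In particular $\E[\widetilde D]\geq3/4$ and $\E[\widetilde D]\geq W\beta$. They also give
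\begin{align*}
\big|\E[\widetilde Y-\pi\widetilde D]\big|
&\leq\delta\,\E\big[D_0\one[\Gc]\big]+\|D_0\|(\beta+\xi)+\delta W\sum_{x\in V_0}\E\big[D'_x\one[\sigma(x)\text{ is near}]\big]+W\|D'\|\xi\\
&\leq\delta\,\E[\widetilde D]+\delta W\beta+\delta\ \leq\ \eps\,\E[\widetilde D].
\end{align*}
Hence the new probe is $\eps$-accurate.
\end{proof}

\section{A bounded-degree gadget}\label{sec:gadget}

In this section and the next, $B$ is a connected non-trivial 2-coloured graph with at most $q$ vertices, and $q$ exceeds a sufficiently large absolute constant. A \emph{colouring} is a side-preserving homomorphism to~$B$. Put
\[ \Delta_0=3q^{23},\qquad\tau=e^{-q^2},\qquad\kappa=q^{-9q}. \]
A \emph{phase} is an inclusion-maximal pair $p=(S_p,T_p)$ of non-empty sets $S_p\subseteq L(B)$ and $T_p\subseteq R(B)$ that are completely joined in~$B$. Each of the two sets is the set of common neighbours of the other. Let $\Pc$ be the set of phases, so that $|\Pc|\leq2^q$.

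\subsection{The construction}

The parameters are an even integer $M\geq2$ and an accuracy $\eta\in(0,1)$. Let $R=\lceil\log(8M/\eta)\rceil$. Fix a prime $d-1\equiv1\pmod4$ in $[q^{21},2q^{21}]$. Take a graph $X$ from Proposition~\ref{prop:lps} whose side size $N$ is at least $2Md^{4R+1}$ and is within a constant factor of this bound. Thus $N$ is polynomial in $M/\eta$, and $N\geq q^{21}M/\eta$.

Greedily choose left vertices $x_1,\dots,x_M$, the \emph{terminals}, at pairwise distance greater than~$4R$. The balls of radius $2R$ around them are disjoint and contain at most $N/2$ vertices in total. On each side, choose $N/2$ vertices outside these balls and call them \emph{adjustable}.

A \emph{blow-up} of $X$ replaces each adjustable vertex by between $1$ and $q^2$ copies. Two vertices of the blow-up are adjacent when their originals are adjacent. A blow-up has maximum degree at most $q^2d\leq\Delta_0$.

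Let $G_0$ be the blow-up with $q^2$ copies of each adjustable right vertex and one copy of each adjustable left vertex. Obtain the blow-up $G_{t+1}$ from $G_t$ by adding one left copy and deleting one right copy, until $t$ reaches $t^*=(q^2-1)N/2$. Then $G_t$ has $N+t$ left vertices and $N+t^*-t$ right vertices, and at most $q^2N$ vertices in all.

A \emph{field} is a function $h\colon L(B)\to[1,q^{2q}]$. For a tuple $\hb=(h^1,\dots,h^M)$ of fields, let
\[ Z(G_t;\hb)=\sum_{\sigma}\prod_{j=1}^Mh^j(\sigma(x_j)), \]
where the sum is over the colourings of~$G_t$.

\begin{lemma}\label{lem:gadget}
There are positive numbers $Z_p(t)$ and $f_p(h)$, indexed by phases $p$, integers $0\leq t\leq t^*$ and fields $h$, such that:
\begin{enumerate}
\item[(a)] $Z(G_t;\hb)=e^{\pm\eta}\sum_{p\in\Pc}Z_p(t)\prod_{j=1}^Mf_p(h^j)$ for all $t$ and $\hb$;
\item[(b)] $f_p(h)=e^{\pm2\tau}\,|S_p|^{-1}\sum_{c\in S_p}h(c)$;
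\item[(c)] $Z_p(t)=e^{\pm\tau N}|S_p|^{N+t}|T_p|^{N+t^*-t}$;
\item[(d)] $Z_p(t+1)/Z_p(t)=e^{\pm\tau}|S_p|/|T_p|$ for $t<t^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Steps 1 and 2 adapt the analysis of \cite{JKP,GGS} to blow-ups with fields.

\medskip\noindent\emph{Step 1: polymers.}
Fix a blow-up $G$, a phase $p$ and fields~$\hb$. Let $G^2$ be the graph joining the vertices at distance at most two in~$G$. For a vertex $y$, let $O_y$ be $S_p$ or $T_p$, according to the side of~$y$. For a set $U$ of colours, let $h_y(U)=\sum_{c\in U}h^j(c)$ if $y=x_j$, and let $h_y(U)=|U|$ if $y$ is not a terminal. In a colouring $\sigma$, the vertex $y$ is a \emph{$p$-defect} if $\sigma(y)\notin O_y$. Let $\Omega_p$ be the set of colourings in which every $G^2$-component of the set of $p$-defects has at most $q^{-7}N$ vertices.

A polymer $\gamma$ consists of a non-empty $G^2$-connected set $V_\gamma$ of size $|\gamma|\leq q^{-7}N$, together with a colouring $\sigma_\gamma$ of $G[V_\gamma]$ in which every vertex is a $p$-defect. Two polymers are compatible if their distance in $G$ is at least three. Let $\partial\gamma$ be the set of vertices outside $V_\gamma$ that have a neighbour in~$V_\gamma$. For $y\in\partial\gamma$, let $O_y^\gamma$ consist of the colours in $O_y$ that are adjacent to the colours of all these neighbours. Define
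\[ w_\hb(\gamma)=\prod_{y\in V_\gamma}\frac{h_y(\{\sigma_\gamma(y)\})}{h_y(O_y)}\prod_{y\in\partial\gamma}\frac{h_y(O_y^\gamma)}{h_y(O_y)}, \]
and let $\Xi_p(\hb)$ be the partition function of this polymer model. Edges between non-defects impose no constraint, and compatible polymers have disjoint boundaries. Hence the total weight of the colourings in $\Omega_p$ is exactly
\begin{equation}\label{eq:omega}
\Xi_p(\hb)\prod_{y\in V(G)}h_y(O_y).
\end{equation}
We write $\one$ for the tuple of constant fields~$1$. For $G=G_t$ we define $Z_p(t)=|\Omega_p|$, which is \eqref{eq:omega} with $\hb=\one$.

Let $|\gamma|=k$. One side of $V_\gamma$ contains copies of at least $k/(2q^2)$ vertices of $X$, and of at most $q^{-7}N$. By \eqref{eq:tanner}, these have at least $kq^5/4$ neighbours in~$X$. At most $k$ of the neighbours have a copy in~$V_\gamma$. At most $k$ terminals lie in $\partial\gamma$, because no vertex is adjacent to two terminals. So $\partial\gamma$ contains at least $kq^5/5$ non-terminals. By the maximality of $p$, each of them has $O_y^\gamma\neq O_y$ and contributes a factor of at most $1-1/q$. Therefore
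\[ w_\hb(\gamma)\leq q^{2qk}e^{-kq^4/5}\leq e^{-kq^4/6}. \]
A $G^2$-connected set of size $k$ containing $y$ is the trace of a walk in $G^2$ of length $2k-2$ from~$y$. So at most $(q\Delta_0^4)^k$ polymers of size $k$ contain $y$, and
\begin{equation}\label{eq:local}
\sum_{\gamma:\,y\in V_\gamma}w_\hb(\gamma)e^{2|\gamma|}\leq e^{-q^3}\qquad\text{for every vertex }y.
\end{equation}

This gives $1\leq\Xi_p(\one)\leq\exp(q^2Ne^{-q^3})$ for $G=G_t$, which proves~(c).

For (d), suppose that two blow-ups differ in the presence of one copy~$y$. Delete from both polymer models all polymers that contain $y$ or one of its neighbours. The remaining models are identical. By \eqref{eq:local}, the deletion lowers each value of $\log\Xi_p(\one)$ by an amount between $0$ and $(\Delta_0+1)e^{-q^3}\leq\tau/2$. Passing from $G_t$ to $G_{t+1}$ involves two such changes, which proves~(d).

\medskip\noindent\emph{Step 2: almost every colouring lies in exactly one $\Omega_p$.}
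Let $G=G_t$, with $n_L$ left vertices and $n_R$ right vertices. Note that $Z_B(G)\geq|S_p|^{n_L}|T_p|^{n_R}$ for every phase~$p$. Call a colour \emph{popular} in $\sigma$ if it is used at least $q^{-8}N$ times. Let $S$ and $T$ be the sets of popular left and right colours; both are non-empty. A popular colour appears on copies of at least $q^{-10}N>2N/\sqrt d$ vertices of~$X$. So \eqref{eq:mixing} shows that $S$ and $T$ are completely joined in~$B$.

Fewer than $q^{-7}N$ vertices have unpopular colours. Hence the number of colourings with a given pair $(S,T)$ is at most
\[ (eq^{10})^{q^{-7}N}|S|^{n_L}|T|^{n_R}\leq e^{N/(2q)}|S|^{n_L}|T|^{n_R}. \]
If $(S,T)$ is not maximal, then $|S|^{n_L}|T|^{n_R}\leq e^{-N/q}Z_B(G)$. So the popular colours form a phase in all but a fraction $2^qe^{-N/(2q)}$ of the colourings.

If the popular colours of $\sigma$ form the phase $p$, then $\sigma\in\Omega_p$. Suppose that $\sigma$ also lies in $\Omega_{p'}$ for some $p'\neq p$. Since $p$ is maximal, some popular colour is outside $p'$, so $\sigma$ has at least $q^{-8}N$ vertices that are $p'$-defects. By Markov's inequality and \eqref{eq:local}, the number of members of $\Omega_{p'}$ with this many defects is at most
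\[ e^{-q^{-8}N}|S_{p'}|^{n_L}|T_{p'}|^{n_R}\prod_\gamma\big(1+w_\one(\gamma)e^{|\gamma|}\big)\leq e^{-q^{-8}N/2}Z_B(G). \]

Thus all but a fraction $e^{-q^{-9}N}$ of the colourings lie in exactly one~$\Omega_p$. With fields, every colouring has weight between $1$ and $q^{2qM}$. So the sum of \eqref{eq:omega} over all phases differs from $Z(G;\hb)$ by at most
\begin{equation}\label{eq:cover}
2^qq^{2qM}e^{-q^{-9}N}Z(G;\hb)\leq(\eta/4)\,Z(G;\hb).
\end{equation}

\medskip\noindent\emph{Step 3: the terminals decouple.}
For each $j$, add a dummy polymer of weight zero on the vertex set $\{x_j\}$. By \eqref{eq:local} and $(\Delta_0^2+1)e^{-q^3}\leq\tau$, Proposition~\ref{prop:kp} applies for every~$\hb$. Write $\Phi_\hb$ for the cluster weights. Say that a cluster \emph{touches} $x_j$ if one of its polymers contains $x_j$ or a neighbour of~$x_j$. Such a cluster is incompatible with the dummy at $x_j$, so
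\begin{equation}\label{eq:touch}
\sum_{\mathcal C\text{ touches }x_j}|\Phi_\hb(\mathcal C)|e^{\|\mathcal C\|}\leq\tau.
\end{equation}

We expand $\log\Xi_p(\hb)-\log\Xi_p(\one)$ over clusters. Those that touch no terminal cancel. By \eqref{eq:touch}, those that touch a terminal and have $\|\mathcal C\|>R$ contribute at most $2M\tau e^{-R}\leq\eta/4$ in absolute value.

A cluster with $\|\mathcal C\|\leq R$ that touches $x_j$ lies within distance $2R-1$ of~$x_j$. Its weight is therefore determined by $h^j$ and the ball of radius $2R$ around~$x_j$. These balls are disjoint and do not depend on~$t$. They are isomorphic as rooted 2-coloured graphs, because $X$ is vertex-transitive. Hence the contribution of the small clusters touching $x_j$ equals $\psi_p(h^j)$, for a function $\psi_p$ that depends on neither $j$ nor~$t$. By \eqref{eq:touch}, $|\psi_p|\leq2\tau$.

Define $f_p(h)=e^{\psi_p(h)}|S_p|^{-1}\sum_{c\in S_p}h(c)$, so that (b) holds. Then \eqref{eq:omega} equals $e^{\pm\eta/4}Z_p(t)\prod_jf_p(h^j)$. Together with \eqref{eq:cover}, this proves~(a).
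\end{proof}

\subsection{The effective spin system}

For $z,c\in L(B)$, let $h_z(c)$ be the number of walks of length $2q$ from $c$ to $z$ in~$B$. Since $B$ is connected, $h_z$ is a field. Define
\[ Q(p,p')=\sum_{z\in L(B)}f_p(h_z)f_{p'}(h_z),\qquad K(p,p')=\frac{Q(p,p')^2}{Q(p,p)Q(p',p')},\qquad\mu_t(p)=Z_p(t)\,Q(p,p)^{M/2}. \]
Let $\Gamma$ be a loopless multigraph in which each vertex $x$ has a \emph{type} $t(x)\in\{0,\dots,t^*\}$. Put
\[ \Zeff(\Gamma)=\sum_{\sigma\colon V(\Gamma)\to\Pc}\ \prod_{x\in V(\Gamma)}\mu_{t(x)}(\sigma(x))\prod_{xy\in E(\Gamma)}K(\sigma(x),\sigma(y)). \]

\begin{lemma}\label{lem:effective}
We have $K(p,p)=1$, and $\kappa\leq K(p,p')\leq1-\kappa$ for $p\neq p'$. Given $\Gamma$ of maximum degree at most $M/2$, one can construct in polynomial time a 2-coloured graph $G(\Gamma)$ of maximum degree at most $\Delta_0$ such that $Z_B(G(\Gamma))=e^{\pm\eta|V(\Gamma)|}\Zeff(\Gamma)$.
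\end{lemma}

\begin{proof}
Let $\mathsf B$ be the biadjacency matrix of $B$, and let $v_p=(\mathsf B\mathsf B^{\mathsf T})^q\one_{S_p}$. Thus $v_p(z)=\sum_{c\in S_p}h_z(c)$. Suppose that $v_p=\theta v_{p'}$ for some $\theta>0$. Then $\one_{S_p}-\theta\one_{S_{p'}}$ lies in the kernel of $(\mathsf B\mathsf B^{\mathsf T})^q$, which is the kernel of~$\mathsf B^{\mathsf T}$. The vector $\mathsf B^{\mathsf T}\one_{S_p}$ attains its maximum exactly on~$T_p$. It follows that $T_p=T_{p'}$, and so $p=p'$.

For $p\neq p'$, then, $v_p$ and $v_{p'}$ are non-parallel positive integer vectors of squared length at most $q^{4q+3}$. The squared cosine of the angle between them lies in $[q^{-8q-6},1-q^{-8q-6}]$. By Lemma~\ref{lem:gadget}(b), $K(p,p')$ is within a factor $e^{\pm16\tau}$ of this squared cosine. This proves the bounds on~$K$.

A \emph{connector} is a new path of length $4q$ between two terminals. To build $G(\Gamma)$, take a copy of $G_{t(x)}$ for each vertex~$x$. For each edge $xy$, put two connectors between unused terminals of the two copies. Then pair up the remaining terminals within each copy by further connectors. Every terminal has degree $d+1$, so the degree bound holds.

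Fix the colours of the midpoints of all connectors. A connector whose midpoint has colour $z$ applies the field $h_z$ at each of its ends. Now apply Lemma~\ref{lem:gadget}(a) to every copy and sum over the midpoint colours. Up to a factor $e^{\pm\eta|V(\Gamma)|}$, the result is a sum over $\sigma\colon V(\Gamma)\to\Pc$ in which a vertex $x$ contributes
\[ Z_{\sigma(x)}(t(x))\,Q(\sigma(x),\sigma(x))^{M/2-\deg x} \]
and an edge $xy$ contributes $Q(\sigma(x),\sigma(y))^2$. This sum is $\Zeff(\Gamma)$.
\end{proof}

The connectors inside each copy are what normalise the diagonal of~$K$. They give a vertex the same weight $\mu_t$ whatever its degree in~$\Gamma$.

\section{Proof of Lemma~\ref{lem:main}}\label{sec:main}

Let $F$, $v$ and $\pi$ be as in Section~\ref{sec:ferro}. The number of independent sets of $F$ is $1/\pi$ times the number for $F-v$, and $\pi\geq1/2$. By deleting the vertices one at a time, it therefore suffices to do the following. Given $\eps\in(0,1/4)$ and an oracle for $\FixCOL{B}_{\Delta_0}$, estimate $\pi$ within $O(\eps)$ in time polynomial in $|V(F)|$ and $1/\eps$.

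\subsection{Parameters}

We use Section~\ref{sec:ferro} with $\kappa=q^{-9q}$ and $k_0=2^q$. Let $\omega=2k_0+3$ and $J=2k_0+1$, and let $C$ be a sufficiently large integer depending only on~$q$. Put $m_1=1$. For $j=1,\dots,J$, let $(\Gamma_j,D_j,Y_j)$ be the $\eps$-accurate probe of Lemma~\ref{lem:probe} for $m=m_j$, and put
\[ n_j=|V(\Gamma_j)|+|E(\Gamma_j)|+\lceil\|D_j\|/\eps\rceil,\qquad s_j=Cn_j,\qquad m_{j+1}=m_j+C^2n_j. \]
Since $J$ is constant, all these numbers are polynomially bounded. None of them depends on the gadget. We now build the gadgets of Section~\ref{sec:gadget} with
\[ M=2(\omega+1)\max_js_j,\qquad\eta=M^{-2}. \]
By Lemma~\ref{lem:effective}, the oracle approximates $\Zeff(\Gamma)$ within a factor $e^{\pm2\eta|V(\Gamma)|}$ whenever $\Gamma$ has maximum degree at most $M/2$.

\subsection{Finding a point of phase coexistence}

Let $\alpha$ and $\beta$ be the maximum degrees in $L(B)$ and $R(B)$, so that $\alpha=\max_p|T_p|$ and $\beta=\max_p|S_p|$. No phase attains both maxima. Indeed, such a phase would have no edges leaving it, and $B$ would be complete bipartite.

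Put $\nu(p)=|S_p|/|T_p|\in[1/q,q]$ and $\nu^*=\beta/\alpha$. Let $\Pc^+$ consist of the phases with $\nu(p)>\nu^*$, and let $\Pc^-=\Pc\setminus\Pc^+$. The phases with $|S_p|=\beta$ lie in $\Pc^+$, and those with $|T_p|=\alpha$ lie in~$\Pc^-$. By integrality, $\nu(p)\geq\nu^*+q^{-2}$ on~$\Pc^+$. Define
\[ \Lambda(t)=\log\big(\mu_t(\Pc^+)/\mu_t(\Pc^-)\big),\qquad\text{where }\mu_t(\Pc^\pm)=\sum_{p\in\Pc^\pm}\mu_t(p). \]

Suppose that $|T_p|<\alpha=|T_{p'}|$. By Lemma~\ref{lem:gadget}(c) and the bounds $1/2\leq Q(p,p),Q(p',p')\leq q^{5q}$,
\[ \mu_0(p)/\mu_0(p')\leq q^N(1-1/q)^{t^*}e^{2\tau N}q^{3qM}\leq e^{-N}. \]
The symmetric estimate holds at $t=t^*$. Together with Lemma~\ref{lem:gadget}(d), this gives
\begin{equation}\label{eq:drift}
\Lambda(0)\leq-N/2,\qquad\Lambda(t^*)\geq N/2,\qquad q^{-4}\leq\Lambda(t+1)-\Lambda(t)\leq q.
\end{equation}

Let $\bar\nu_t$ be the mean of $\nu$ under the distribution proportional to~$\mu_t$. By Lemma~\ref{lem:gadget}(d), $\mu_{t+1}(\Pc)/\mu_t(\Pc)=e^{\pm\tau}\bar\nu_t$. So oracle calls for one-vertex multigraphs estimate $\bar\nu_t$ within $1/(4q^2)$, for every $t<t^*$. By \eqref{eq:drift}, the estimate is below $\nu^*+1/(2q^2)$ at $t=0$ and above this threshold at $t=t^*-1$.

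From now on, let $t$ be the first index at which the estimate exceeds the threshold. Then $\bar\nu_t\geq\nu^*+1/(4q^2)$ and $\bar\nu_{t-1}\leq\nu^*+3/(4q^2)$. Since $\nu\leq q$, the set $\Pc^+$ has probability at least $1/(4q^3)$ at index $t$, and $\Pc^-$ has probability at least $1/(4q^3)$ at index $t-1$. Hence $|\Lambda(t)|\leq2q$. By \eqref{eq:drift}, $t$ is at distance at least $N/(2q)-2\geq M$ from both $0$ and~$t^*$. For every $j$ we therefore have
\begin{equation}\label{eq:anchors}
\Lambda(t-s_j)\leq2q-s_j/q^4,\qquad\Lambda(t+s_j)\geq s_j/q^4-2q.
\end{equation}

\subsection{Applying the probes}

In $\Gamma_j$, give $u$ type $t-s_j$, give $w$ type $t+s_j$, and give every free vertex type~$t$. Let $\Pr$ and $\E$ refer to the distribution defined by the terms of $\Zeff(\Gamma_j)$. In this distribution the anchors are not pinned.

Let $\mu=\mu_t/\max_p\mu_t(p)$. Call $j$ \emph{good} if no phase satisfies $e^{-m_{j+1}}\leq\mu(p)<e^{-m_j}$. These $J$ intervals are disjoint and $|\Pc|\leq k_0$, so more than half of the indices are good. Fix a good $j$, and let $A=\{p:\mu(p)\geq e^{-m_j}\}$. The restriction of $K$ and $\mu$ to $A$ is an $m_j$-ferromagnet.

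Changing the spin of one vertex changes the product of the edge weights by a factor of at most $\kappa^{-n_j}$. By Lemma~\ref{lem:gadget}(d), $\mu_{t\pm s_j}(p)=e^{\pm qs_j}\mu_t(p)$. Condition on all spins but one, and use \eqref{eq:anchors} and the goodness of~$j$. For every vertex $x$ we obtain
\[ \Pr[\sigma(x)\notin A]\leq2^q\kappa^{-n_j}e^{2qs_j-m_{j+1}}, \]
and for the anchors we obtain
\[ \Pr[\sigma(u)\in\Pc^+],\ \Pr[\sigma(w)\in\Pc^-]\leq\kappa^{-n_j}e^{2q-s_j/q^4}. \]
For large $C$, each of these bounds is at most $e^{-3n_j}$.

Let $\Gc$ be the event that all spins lie in $A$, that $\sigma(u)\in\Pc^-$ and that $\sigma(w)\in\Pc^+$. By the union bound, $\Gc$ fails with probability at most $1/n_j\leq\eps/\|D_j\|$. Conditioned on $\Gc$, our distribution is a mixture of distributions $\Pr_{a,b}$ of the ferromagnet, each with $a\neq b$. Lemma~\ref{lem:probe} therefore gives
\begin{equation}\label{eq:final}
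\E[D_j]\geq1/2,\qquad\big|\E[Y_j]-\pi\,\E[D_j]\big|\leq\eps\,\E[D_j]+\eps.
\end{equation}

It remains to estimate the two expectations. By inclusion--exclusion, the probability of a test is a signed sum of at most $2^\omega$ probabilities $\Pr[\mathcal E]$, where each $\mathcal E$ is a conjunction of at most $\omega$ equalities $\sigma(x)=\sigma(y)$. Obtain $\Gamma_j^{\mathcal E}$ from $\Gamma_j$ by adding $s_j$ parallel edges $xy$ for each equality in~$\mathcal E$. This multigraph has maximum degree at most $M/2$, and
\[ \Pr[\mathcal E]\leq\Zeff(\Gamma_j^{\mathcal E})/\Zeff(\Gamma_j)\leq\Pr[\mathcal E]+(1-\kappa)^{s_j}. \]
Two oracle calls thus give $\Pr[\mathcal E]$ within $(1-\kappa)^{s_j}+O(\eta n_j)$, which is at most $2^{-\omega}/n_j$ for large~$C$. So we obtain $\E[D_j]$ and $\E[Y_j]$ within~$\eps$. By \eqref{eq:final}, the ratio of the two estimates is within $O(\eps)$ of~$\pi$.

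We compute this ratio for every $j$, replacing it by $0$ if it is undefined, and we output the median. Most indices are good, so the output is within $O(\eps)$ of~$\pi$. This proves Lemma~\ref{lem:main}.\qed

\section{Proofs of Lemmas~\ref{lem:fpras} and~\ref{lem:isolate}}\label{sec:components}

In this section $q=|V(H)|$. We divide the vertices of positive degree in $H$ into \emph{classes}~$V_i$. Each non-bipartite component is one class, and each side of a bipartite component is one class. A class is trivial if its component is trivial.

Let $V_i'$ be the set of neighbours of $V_i$. Let $\alpha_i$ and $\beta_i$ be the maximum degrees in $V_i$ and $V_i'$ respectively. For a component $C$ with at least one edge and for $s\in[0,1]$,
\begin{equation}\label{eq:profile}
\max_{i:\,V_i\subseteq V(C)}\alpha_i^s\beta_i^{1-s}=g_C(\max\{s,1-s\}).
\end{equation}
Let $B_i$ be the 2-coloured graph whose left side is $V_i$, whose right side is a disjoint copy of $V_i'$, and whose edges are given by adjacency in~$H$. It is connected and has at most $2q$ vertices. It is complete bipartite exactly when the class is trivial.

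\subsection{The masked case}

\begin{proof}[Proof of Lemma~\ref{lem:fpras}]
The number of $H$-colourings is multiplicative over the components of the input. So we may assume that $G$ is connected and has an edge. Let $I$ be the set of all classes if $G$ is bipartite, and the set of classes of non-bipartite components otherwise. If $I$ is empty, the answer is~$0$.

Take a spanning tree $T$ of $G$, with $n_L$ left vertices and $n_R$ right vertices, and root it at a left vertex. Let $\Omega$ be the set of $H$-colourings of $T$ that send the root into a class in~$I$. Every $H$-colouring of $G$ belongs to~$\Omega$. Colouring $T$ outwards from the root gives
\[ |\Omega|\leq\sum_{i\in I}|V_i|\,\alpha_i^{n_R}\beta_i^{n_L-1}\leq q\max_{i\in I}\alpha_i^{n_R}\beta_i^{n_L}. \]
By Definition~\ref{def:masked} and \eqref{eq:profile}, the maximum is attained by a trivial class $j\in I$. Exactly $\alpha_j^{n_R}\beta_j^{n_L}$ colourings of $G$ send the root into~$V_j$. So at least a fraction $1/q$ of $\Omega$ consists of $H$-colourings of~$G$.

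Dynamic programming on $T$ computes $|\Omega|$ and samples uniformly from~$\Omega$. By Chebyshev's inequality, $O(q/\eps^2)$ samples estimate the fraction within a factor $e^{\pm\eps}$.
\end{proof}

\subsection{Isolating an unmasked case}

\begin{proof}[Proof of Lemma~\ref{lem:isolate}]
For a rooted graph $J$, let $f_J(x)$ count the $H$-colourings of $J$ that send the root to~$x$. If $J$ is connected, 2-coloured and rooted on the left, then $Z_{B_i}(J)=\sum_{x\in V_i}f_J(x)$.

Let $W_i$ be the restriction to $V_i$ of the square of the adjacency matrix of~$H$. It is symmetric and irreducible, and has a positive diagonal. Let $\rho_i$ be its Perron eigenvalue and $\varphi_i$ its positive unit eigenvector. For some constant $c>0$,
\begin{equation}\label{eq:perron}
W_i^\ell(x,y)=\rho_i^\ell\,\varphi_i(x)\varphi_i(y)\big(1+O(e^{-c\ell})\big).
\end{equation}
Define $\zeta_i(J)=\sum_{x\in V_i}\varphi_i(x)^2f_J(x)$. If $J$ is connected and bipartite, then $\Omega(1)\leq\zeta_i(J)\leq q^{|V(J)|}$.

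The \emph{necklace} on rooted graphs $J_1,\dots,J_k$, where $k\geq3$, joins their roots cyclically by paths of length~$2\ell$. In any $H$-colouring, all the roots receive colours from one class. By \eqref{eq:perron}, when $ke^{-c\ell}\leq1$ the number of $H$-colourings of the necklace is
\begin{equation}\label{eq:necklace}
\big(1+O(ke^{-c\ell})\big)\sum_i\rho_i^{k\ell}\prod_{l=1}^k\zeta_i(J_l).
\end{equation}
We will choose the $J_l$ so that only a suitable set of classes contributes. This set is obtained in stages $I_0\supseteq I_1\supseteq I_2\supseteq I_3$.

\medskip\noindent\emph{Removing the trivial classes.}
Fix an unmasked non-trivial component~$C$. Let $O$ be a rooted cycle of length $2q+1$ if $H$ has a trivial component and $C$ is not bipartite. Otherwise let $O$ be a single vertex. Let $I_0=\{i:\zeta_i(O)>0\}$. In the first case $I_0$ consists of the classes of the non-bipartite components, and in the second case it consists of all classes.

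If $I_0$ contains no trivial class, let $U$ be a single vertex. Otherwise, by Definition~\ref{def:masked} and \eqref{eq:profile}, there are a class $i_0\in I_0$ in $C$ and a number $s\in[0,1]$ such that $\alpha_{i_0}^s\beta_{i_0}^{1-s}>\alpha_j^s\beta_j^{1-s}$ for all trivial $j\in I_0$. By continuity we may take $s$ rational. So there are non-negative integers $k_1$ and $k_2$ with
\begin{equation}\label{eq:gap}
\alpha_{i_0}^{k_1}\beta_{i_0}^{k_2}>q^{4q+1}\alpha_j^{k_1}\beta_j^{k_2}\qquad\text{for all trivial }j\in I_0.
\end{equation}
In this case let $U$ be a path of length $2q+1$, rooted at one end, with $k_1$ leaves attached to the root and $k_2$ leaves attached to the other end. Every vertex of $V_i$ is joined to every vertex of $V_i'$ by a walk of length $2q+1$. Hence
\begin{equation}\label{eq:broom}
\alpha_i^{k_1}\beta_i^{k_2}\leq\max_{x\in V_i}f_U(x)\leq q^{2q+1}\alpha_i^{k_1}\beta_i^{k_2}.
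\end{equation}

Let $U_N$ be a path of length $2qN$, rooted at one end, with a copy of $U$ rooted at each of the vertices at distance $2q,4q,\dots,2qN$ from that end. On $V_i$ we have $f_{U_N}=(W_i^q\operatorname{diag}(f_U))^N\one$. So $\zeta_i(U_N)=\Theta(\lambda_i^N)$, where $\lambda_i$ is the Perron eigenvalue of the positive matrix $W_i^q\operatorname{diag}(f_U)$. The entries of $W_i^q$ are at least $1$, and its row sums are at most $q^{2q}$. Therefore
\[ \max_{V_i}f_U\leq\lambda_i\leq q^{2q}\max_{V_i}f_U. \]
Let $I_1$ consist of the classes in $I_0$ that maximise~$\lambda_i$. By \eqref{eq:gap} and \eqref{eq:broom}, none of them is trivial. Let $I_2$ consist of the classes in $I_1$ that maximise~$\rho_i$.

\medskip\noindent\emph{Breaking the remaining ties.}
Here we use a variant of the selection argument of~\cite{GGJ}. Let $\Jc$ be the family of connected rooted bipartite graphs of maximum degree at most $\Delta+q$. For a finite multiset $\Jb$ of members of $\Jc$, put $\zeta_i(\Jb)=\prod_{J\in\Jb}\zeta_i(J)$. Choose $\Jb$ so that the set $I_3$ of classes in $I_2$ maximising $\zeta_i(\Jb)$ is as small as possible.

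The functions $\zeta_i$ with $i\in I_3$ agree on all of~$\Jc$. Indeed, if two of them differed on $J$, then $J$ together with sufficiently many copies of $\Jb$ would have a smaller set of maximisers. Fix $i^*\in I_3$ and put $B=B_{i^*}$. Write $\zeta$, $\rho$ and $\varphi$ for $\zeta_{i^*}$, $\rho_{i^*}$ and $\varphi_{i^*}$.

\medskip\noindent\emph{Approximating $\zeta$.}
Given $J\in\Jc$ and $\eta\in(0,1)$, let $n$ be a large constant multiple of $|V(J)|+\lceil1/\eta\rceil$. Put $\ell=n^2$ and $N=n^4$. Form the necklace on $J$, $O$, $U_N$ and $n$ copies of~$\Jb$, so that $k=O(n)$. In \eqref{eq:necklace}, the terms outside $I_0$ vanish. Relative to the term of $i^*$, the term of a class $i$ is at most
\[ \begin{cases}
\exp(-\Omega(n^4)+O(n^3))&\text{if }i\in I_0\setminus I_1,\\
\exp(-\Omega(n^2)+O(n))&\text{if }i\in I_1\setminus I_2,\\
\exp(-\Omega(n)+O(|V(J)|))&\text{if }i\in I_2\setminus I_3.
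\end{cases} \]
So the necklace has $e^{\pm\eta}\zeta(J)\,\Psi$ colourings, where $\Psi$ depends on $n$ but not on~$J$. We repeat the construction with the same $n$ and with $J$ replaced by a single vertex, for which $\zeta=1$. Dividing the two oracle answers gives $\zeta(J)$ within a factor $e^{\pm O(\eta)}$.

The maximum degree of these necklaces is bounded by a constant~$\Delta'$. If $H$ has no trivial components, then $O$ and $U$ are single vertices. In that case the necklaces are bipartite and have maximum degree at most $\Delta+q+2$.

\medskip\noindent\emph{Recovering $Z_B$.}
Let $G$ be an instance of $\FixCOL{B}_\Delta$. By multiplicativity we may assume that $G$ is connected and has an edge. Root it at a left vertex. For $0\leq r<q$, let $G^{(r)}\in\Jc$ be obtained by attaching $r$ paths of length $2\ell'$ to the root, where $\ell'=\lceil1/\eta\rceil$. By \eqref{eq:perron},
\[ \zeta(G^{(r)})=(1+O(\eta))\Big(\rho^{\ell'}\sum_y\varphi(y)\Big)^rP_r,\qquad\text{where }P_r=\sum_{x\in V_{i^*}}\varphi(x)^{2+r}f_G(x). \]
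The numbers $\rho$ and $\varphi(y)$ are fixed and algebraic. So we can approximate each $P_r$ with relative error~$O(\eta)$.

By polynomial interpolation, there are fixed algebraic numbers $c_0,\dots,c_{q-1}$ such that $\sum_rc_r\varphi(x)^{2+r}=1$ for every $x\in V_{i^*}$. Then $Z_B(G)=\sum_rc_rP_r$. Since $0\leq P_r\leq Z_B(G)$, we obtain $Z_B(G)$ with relative error~$O(\eta)$, as required.
\end{proof}

\end{document}
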